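# Harmonic conditional means characterise the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $d\ge2$ we classify the integrable random distributions whose conditional mean in every ball is the harmonic extension of their boundary values. Each is a random multiple of a Gaussian free field, plus a harmonic function, plus point defects on a deterministic discrete set. This reduces the fourth-moment assumptions in the characterisation of Aru and Woessner to first moments, and removes their variance scaling. We also show that the domain Markov property with scaling, together with a zero boundary condition in probability, characterises the free field with no moment assumption. This answers a question of Berestycki, Powell and Ray.

## 1. Introduction

Throughout, $d\ge2$ and $D\subset\mathbb R^d$ is bounded, open and connected. A *ball* is an open ball whose closure lies in $D$. Let $G_D$ be the Dirichlet Green function of $-\Delta$, and let $\|g\|_{-1}^2=\iint g(x)G_D(x,y)g(y)\,dx\,dy$. The Gaussian free field (GFF) $\Gamma$ is the centred Gaussian random distribution with $\mathbb E(\Gamma,g)^2=\|g\|_{-1}^2$.

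For a random distribution $h$ on $D$ and an open set $U\subset D$, let $\mathcal F(U)$ be the completed $\sigma$-field generated by $h|_U$. We call $h$ *integrable* if $\mathbb E|(h,g)|<\infty$ for all $g\in C_c^\infty(D)$.

A *boundary sequence* in $U$ is a sequence of nonnegative $g_n\in C_c^\infty(U)$ whose supports eventually avoid each compact subset of $U$. It is *admissible* if $\sup_n\int g_n<\infty$ and, for some $C$, we have $g_n(y)\le Cg_n(z)$ whenever $y,z$ are equidistant from $\partial U$. Admissible sequences are those used to define zero boundary conditions in [AP, AW].

### Previous results

- Berestycki, Powell and Ray [BPR1] characterised the planar GFF by conformal invariance, the domain Markov property and fourth moments. In [BPR2] they lowered the moments to order $1+\varepsilon$. They asked whether any moments are needed ([BPR1, Open Problem 6.1], [BPR2, Question 1.6]).
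- Aru and Powell [AP] characterised the GFF in the unit ball of $\mathbb R^d$ by the domain Markov property with scaling and fourth moments.
- Aru and Woessner [AW, Theorem 1.4] removed independence. In each ball $B=B(x,\varepsilon)$ they assume $h=\tilde h^B+\varphi^B$, where $\varphi^B$ is harmonic in $B$, and $\tilde h^B$ has zero boundary values in $L^2$ and zero conditional mean given the exterior. They also require:
  - deterministic conditional variances, for all balls and test functions;
  - variance bounds and asymptotics of order $\varepsilon^{d+2}$;
  - fourth moments $O(\varepsilon^{2d+4})$ for $\tilde h^B$, and uniform fourth-moment bounds for $h$;
  - zero boundary values on $\partial D$.

The conditional-mean assumption is a continuum form of Hammersley's *harness* property [H]. In dimension one, Williams [W] characterised Brownian motion among continuous square-integrable harnesses, while every integrable Lévy process is a harness [MY]. One-dimensional harnesses are also used in [BPR2].

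### New results

We keep only two of the assumptions of [AW], and weaken both to $L^1$.

**(H1)** The field $h$ is integrable, and $\mathbb E[(h,\Delta f)\mid\mathcal F(D\setminus\bar B)]=0$ for every ball $B$ and every $f\in C_c^\infty(B)$.

**(H2)** For every ball $B$ there is a random harmonic function $\varphi^B$ on $B$ such that $\tilde h^B=h|_B-\varphi^B$ satisfies $\mathbb E|(\tilde h^B,g_n)|\to0$ for every admissible sequence in $B$.

**Theorem A.** *A random distribution $h$ satisfies (H1) and (H2) if and only if, possibly on an enlarged probability space,*
$$h=\sigma\Gamma+H+\sum_{s\in S}N_s, \tag{1}$$
*where:*

1. *$\sigma\ge0$ is an integrable random variable, and $H$ is an integrable random harmonic function on $D$;*
2. *$S$ is a deterministic subset of $D$ with no accumulation point in $D$;*
3. *each $N_s$ is an integrable random distribution supported in $\{s\}$, with zero conditional mean given $(\sigma,H,(N_{s'})_{s'\ne s})$;*
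4. *$\Gamma$ is a GFF independent of $(\sigma,H,(N_s)_{s\in S})$.*

The following conditions remove, respectively, the point defects, the randomness of $\sigma$, and $H$.

**(H3)** For all $x\in D$ and $p\in C_c^\infty(\mathbb R^d)$, we have $\big(h,(\Delta p)(\frac{\cdot-x}{\varepsilon})\big)\to0$ in probability as $\varepsilon\to0$.

**(H4)** For *one* ball $B$, *one* nonzero $f\in C_c^\infty(B)$ and *one* $a>0$, the variable $\mathbb E[|(h,\Delta f)|^a\mid\mathcal F(D\setminus\bar B)]$ is a finite constant.

**(Z1)** The boundary $\partial D$ is smooth, and $(h,g_n)\to0$ in probability for every admissible sequence in $D$.

**(Z2)** The domain $D$ is regular for the Dirichlet problem, and $(h,g_n)\to0$ in probability for every boundary sequence in $D$ with $\|g_n\|_{-1}\to0$.

**Corollary B.** *Assume (H1)–(H3). Then $h=\sigma\Gamma+H$. If (Z1) or (Z2) holds, then $H=0$. If (H4) holds, then $\sigma$ is deterministic.*

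The assumptions of [AW] imply (H1)–(H4) at once, because $(h,\Delta f)=(\tilde h^B,\Delta f)$ for $f\in C_c^\infty(B)$. On smooth domains they also imply (Z1). On non-smooth domains, their boundary condition read literally does not force $H=0$; see Section 8. Corollary B also lowers the fourth moments in [AP] to first moments. We do not treat the fractional fields of [AW].

With independence and scaling, no moments are needed.

**Theorem C.** *Let $D$ be the unit ball, and let $h$ satisfy (Z2). Suppose that in every ball $B=B(x,r)$ we can write $h|_B=\tilde h^B+\varphi^B$, where:*

- *$\varphi^B$ is harmonic;*
- *$\tilde h^B$ is independent of $(\varphi^B,h|_{D\setminus\bar B})$;*
- *the distribution $q\mapsto\big(\tilde h^B,q(\frac{\cdot-x}{r})\big)$ on $D$ has the law of $r^{1+d/2}h$.*

*Then $h$ has the law of $c\Gamma$ for a constant $c\ge0$.*

A linear process on $C_c^\infty(D)$ that is continuous in probability has a distribution-valued version, by Minlos' theorem. Theorem C therefore applies to the field on the disc in the setting of [BPR2]. It shows that their main theorem holds with the moment assumption deleted, even when their boundary condition is required only in probability.

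**Method.** We show that $\mathbb E[hF]$ is superharmonic wherever the functional $F$ is increasing in $h$. This order property replaces moment estimates. We use it to prove that the law of $h$ is invariant under finite-dimensional rotations of the Dirichlet space. The Schoenberg–Freedman theorem then gives (1).

## 2. Preliminaries

In Sections 2–5 we assume (H1) and (H2). For a test function $f$ and a bounded random variable $F$, write
$$\xi(f)=(h,-\Delta f),\qquad (u_F,f)=\mathbb E[(h,f)F].$$
Thus $(-\Delta u_F,f)=\mathbb E[\xi(f)F]$.

On the Fréchet space of test functions supported in a given compact set, the seminorm $f\mapsto\mathbb E|(h,f)|$ is finite and, by Fatou's lemma, lower semicontinuous. By Baire's theorem it is continuous. Hence $u_F$ is a distribution. If $F_n\to F$ boundedly in probability, then $u_{F_n}\to u_F$ as distributions.

For $B=B(x,r)$, set
$$A_\delta=\{y:r-\delta<|y-x|<r\},\qquad \|g\|_B=\int_0^r\max_{|y-x|=t}|g(y)|\,dt.$$

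**Lemma 1.** *(a) For each ball $B$ there is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that $\mathbb E|(\tilde h^B,g)|\le\omega(\delta)\|g\|_B$ for all $g\in C_c^\infty(A_\delta)$.*

*(b) There is a deterministic set $S\subset D$, with no accumulation point in $D$, such that every $u_F$ is an atomless signed Radon measure on $\Omega=D\setminus S$.*

*Proof.* (a) Otherwise there are $g_n\in C_c^\infty(A_{1/n})$ with $\|g_n\|_B\le1$ and $\mathbb E|(\tilde h^B,g_n)|\not\to0$. Choose radial $\rho_n\in C_c^\infty(A_{1/n})$ with $\rho_n\ge|g_n|$ and $\|\rho_n\|_B\le2$. Both $2\rho_n+g_n$ and $2\rho_n$ are admissible, which contradicts (H2).

(b) Let $\Omega$ be the set of points having a neighbourhood on which all the $u_F$ are atomless signed Radon measures. Fix a ball $B$ and $\delta$ with $\omega(\delta)<\infty$. Since $\|g\|_B\le\|g\|_\infty\operatorname{diam}(\operatorname{supp}g)$, the functional $g\mapsto\mathbb E[(\tilde h^B,g)F]$ is an atomless measure on $A_\delta$. It differs there from $u_F$ by a harmonic distribution, which is smooth by Weyl's lemma. Thus $A_\delta\subset\Omega$.

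Suppose $s_n\to s\in D$ with $s_n\ne s$. Along a subsequence, $(s_n-s)/|s_n-s|\to e$. For a small fixed $r$, these points eventually lie in $B(s+re,r)$ and approach its boundary. So they eventually lie in $\Omega$. Hence $S=D\setminus\Omega$ has no accumulation point in $D$. ∎

Since $d\ge2$, the open set $\Omega$ is connected. Since points have zero capacity, $H_0^1(\Omega)=H_0^1(D)$.

We also need a local inverse of $-\Delta$. Let $\Phi$ be the fundamental solution of $-\Delta$, with a constant added when $d=2$ so that $\Phi>0$ on $D-D$. Given a compact $K\subset\Omega$, choose $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $K$. For a test function $\gamma$ supported in $K$,
$$-\Delta\big(\chi\,(\Phi*\gamma)\big)=\gamma+\int\gamma(z)r_z\,dz,\qquad r_z=-2\nabla\chi\cdot\nabla\Phi(\cdot-z)-(\Delta\chi)\Phi(\cdot-z).$$
The map $z\mapsto r_z\in C_c^\infty(\Omega)$ is smooth near $K$. By Sobolev embedding in $z$, the variable $R_K=\sup_{z\in K}|(h,r_z)|$ is integrable. Therefore
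$$\mathbb E[(h,\gamma)F]\le\big(-\Delta u_F,\ \chi\,(\Phi*\gamma)\big)+\|\gamma\|_{L^1}\,\mathbb E[R_K|F|]. \tag{2}$$

## 3. Increasing functionals give superharmonic functions

**Lemma 2.** *Let $O\subset\Omega$ be open, and let $w\in C_c^\infty(D)$ be nonnegative on $O$. Put $Y=(h,w)$. Let $W$ be a finite vector of variables $(h,g_i)$ with $g_i=0$ on $O$. Let $F=\phi(Y,W)$, where $\phi$ is bounded, continuous and nondecreasing in its first variable. Then $-\Delta u_F\ge0$ on $O$.*

*Proof.* The claim is local and is preserved under bounded limits of $F$. Shrinking $O$ and adding to $w$ a small multiple of a cutoff function, we may assume $w>0$ on $O$.

*Step 1: one ball.* Fix $x\in O$ and put $r_x=\operatorname{dist}(x,\partial O)$. For $0<t<r_x$, let $\tau_t$ solve $-\Delta\tau_t=w$ in $B(x,t)$ with zero boundary values, and extend it by zero. By rescaling and elliptic regularity, $\tau_t(y)$ is smooth in $(t,y)$ on $\{|y-x|\le t\}$. For $\rho\in C_c^\infty(0,r_x)$, define
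$$f_{x,\rho}=\int\rho(t)\tau_t\,dt\in C_c^\infty(O).$$
Let $k_x(y)$ be the inward normal derivative of $\tau_{|y-x|}$ at $y$; it is smooth for $y\neq x$. Then
$$-\Delta f_{x,\rho}(y)=w(y)\int_{|y-x|}^\infty\rho(t)\,dt-\rho(|y-x|)\,k_x(y). \tag{3}$$

Fix $0<r<r_x$ and put $B=B(x,r)$. Let $\rho,\bar\rho$ be smooth probability densities supported in $(r-\delta,r)$. By (3), the function $\Delta(f_{x,\rho}-f_{x,\bar\rho})$ belongs to $C_c^\infty(A_\delta)$, and its norm $\|\cdot\|_B$ is bounded uniformly for small $\delta$. Since $\xi(f)=(\tilde h^B,-\Delta f)$ for $f\in C_c^\infty(B)$, Lemma 1(a) gives a variable $Z\in L^1$ such that
$$\mathbb E|\xi(f_{x,\rho})-Z|\le C\omega(\delta)\quad\text{for all such }\rho. \tag{4}$$

Now take $\rho$ supported in $(r-2\delta,r-\delta)$ and $\bar\rho$ supported in $(r-\delta,r)$. The function $w+\Delta f_{x,\bar\rho}$ vanishes on $B(x,r-\delta)$, while $f_{x,\rho}$ is supported in a smaller ball. By (H1),
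$$\mathbb E\big[\xi(f_{x,\rho})\,\phi(Y-\xi(f_{x,\bar\rho}),W)\big]=0.$$
Letting $\delta\to0$ gives $\mathbb E[Z\phi(Y-Z,W)]=0$. Consequently
$$\mathbb E[ZF]=\mathbb E\big[Z\big(\phi(Y,W)-\phi(Y-Z,W)\big)\big]\ge0. \tag{5}$$

*Step 2: averaging over radii.* Put $m_x(\rho)=(u_F,-\Delta f_{x,\rho})$. By (3) and Lemma 1(b), $m_x$ is a signed Radon measure on $(0,r_x)$. It is atomless if $|u_F|$ charges no sphere in $\Omega$ centred at $x$.

This is the case for almost every $x$. Indeed, $|u_F|\otimes|u_F|$ does not charge the diagonal, and the points equidistant from two distinct points form a Lebesgue null set. By Fubini's theorem, $\{(y,z):|y-x|=|z-x|\}$ is $|u_F|\otimes|u_F|$-null for almost every $x$.

Fix such an $x$ and $\epsilon>0$. By (4) and (5), every $r\in(0,r_x)$ is the right endpoint of an open interval on which $m_x+\epsilon\,dt\ge0$. The complement of the union of these intervals is countable, since each of its points is isolated from the left. As $m_x$ is atomless, $m_x+\epsilon\,dt\ge0$ everywhere. Hence $m_x\ge0$.

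*Step 3: averaging over centres* (compare the approximation of $\Delta$ in [AW]). Fix a probability density $\rho\in C_c^\infty(0,1)$, and put $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$. The kernel $\mathcal G(v,z)=\int\rho(t)G_{B(0,t)}(v,z)\,dt$ is nonnegative and compactly supported, with integral $\kappa\in(0,\infty)$. For $0\le a\in C_c^\infty(O)$, scaling gives
$$\varepsilon^{-d-2}\int a(x)f_{x,\rho_\varepsilon}(y)\,dx=\iint\mathcal G(v,z)\,a(y-\varepsilon v)\,w(y-\varepsilon v+\varepsilon z)\,dv\,dz.$$
The right side converges to $\kappa aw$ in $C_c^\infty(O)$. By Step 2, $(-\Delta u_F,aw)\ge0$. Every nonnegative test function on $O$ has the form $aw$, so the lemma follows. ∎

**Lemma 3.** *For compact $K\subset\Omega$ and test functions $g$ supported in $K$, we have $\mathbb E|(h,g)|\le C_K\|g\|_{L^d}$.*

*Proof.* Suppose first that $g\ge0$, and put $F=\tanh(\lambda(h,g))$ with $\lambda>0$. By Lemma 2, $-\Delta u_F\ge0$ on $\Omega$. Also $(-\Delta u_F,\chi)\le\mathbb E|\xi(\chi)|$. So (2) gives
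$$\mathbb E[(h,g)F]\le\|\Phi*g\|_{L^\infty(D)}\,\mathbb E|\xi(\chi)|+\|g\|_{L^1}\mathbb ER_K\le C_K\|g\|_{L^d},$$
because $\Phi\in L_{\rm loc}^{d/(d-1)}$. Let $\lambda\to\infty$.

For signed $g$, write $g=(g+\bar g)-\bar g$. Here $\bar g\ge|g|$ is smooth, is supported in a fixed compact neighbourhood of $K$ in $\Omega$, and satisfies $\|\bar g\|_{L^d}\le2\|g\|_{L^d}$. ∎

A *cylinder function* is a function $F=\phi((h,g_1),\dots,(h,g_n))$ of $h$, with $\phi$ smooth and $g_i\in C_c^\infty(D)$. Its derivatives are
$$F'(x)=\sum_i\partial_i\phi\big((h,g_1),\dots,(h,g_n)\big)\,g_i(x),\qquad\partial_fF=\int F'(x)f(x)\,dx.$$
Inequalities involving cylinder functions and their derivatives are required to hold for every distribution $h$, not merely almost surely.

**Proposition 4.** *Let $F$ be a bounded cylinder function with $F'\ge0$ on an open set $O\subset\Omega$. Then $-\Delta u_F\ge0$ on $O$.*

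*Proof.* Take the $g_i$ linearly independent and write $\mathbf g=(g_1,\dots,g_n)$. The hypothesis says that $\phi$ is nondecreasing in the direction $\mathbf g(x)$, for each $x\in O$.

Fix an open set $O_1\Subset O$, and $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ on $O_1$. Consider the open cubes $Q_j$ of the grid of mesh $1/m$ that meet $\operatorname{supp}\chi$. Choose $x_j\in Q_j\cap\operatorname{supp}\chi$, and choose $w_j\in C_c^\infty(Q_j;[0,1])$ equal to $1$ on at least a fraction $1-1/m$ of $Q_j$. Set
$$\mathbf g^m=(1-\chi)\mathbf g+\sum_j\mathbf g(x_j)\,\chi w_j,\qquad F_m=\phi((h,\mathbf g^m)).$$
The difference $\mathbf g^m-\mathbf g$ is supported in $\operatorname{supp}\chi$ and tends to $0$ in $L^d$. By Lemma 3, $F_m\to F$ boundedly in probability.

Each point of $O_1$ has a neighbourhood in $O_1$ meeting at most one of the disjoint compact sets $\operatorname{supp}w_j$. For a suitable $j$ we then have
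$$F_m=\phi\big(W+\mathbf g(x_j)(h,\chi w_j)\big),$$
where the test functions defining $W$ vanish on that neighbourhood. This expression is nondecreasing in $(h,\chi w_j)$. Lemma 2 gives $-\Delta u_{F_m}\ge0$ on $O_1$. Let $m\to\infty$. ∎

We need a version with variable coefficients. Let $V=\sum_if_iF_i$ be a finite sum of test functions times cylinder functions. Put
$$\xi(V)=\sum_i\xi(f_i)F_i,\qquad \operatorname{tr}V(x)=\sum_if_i(x)F_i'(x).$$

**Lemma 5.** *Let $K\subset\Omega$ be compact, let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ near $K$, and put $Y_0=(h,\chi)$. Suppose that the $f_i$ are supported in $K$, and that the $F_i$ are bounded with $|F_i'|\le C/(1+Y_0^2)$. If $M$ is a bounded cylinder function with $|\operatorname{tr}V|\le M'$ on $\Omega$, then*
$$|\mathbb E\,\xi(V)|\le\mathbb E[\xi(\chi)M].$$

*Proof.* Fix $\epsilon>0$ and a sign. Put
$$M_\epsilon=M+\epsilon\arctan Y_0,\qquad F^z=\chi(z)M_\epsilon\pm\sum_if_i(z)F_i.$$
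If $z\notin K$, then $(F^z)'\ge0$ on $\Omega$. If $z\in K$ and $|x-z|<r$, with $r$ small enough in terms of $\epsilon$, then
$$(F^z)'(x)\ge M'(x)-|\operatorname{tr}V(x)|+\frac{\epsilon-C_1r}{1+Y_0^2}\ge0.$$
Let $\rho_r$ be a nonnegative mollifier supported in $B(0,r)$. Proposition 4 gives $\mathbb E[\xi(\rho_r(\cdot-z))F^z]\ge0$ for $z\in\operatorname{supp}\chi$. Integrating in $z$,
$$\mathbb E[\xi(\chi*\rho_r)M_\epsilon]\pm\sum_i\mathbb E[\xi(f_i*\rho_r)F_i]\ge0.$$
Let $r\to0$ and then $\epsilon\to0$. ∎

## 4. A maximal estimate

The next estimate is false in dimension one.

**Lemma 6.** *Fix a compact $K\subset\Omega$ and a constant $C_0$. For each small $\eta>0$, let $(\gamma_k)$ be a family of at most $C_0\eta^{-d}$ test functions with $0\le\gamma_k\le C_0/\eta$. Suppose that their supports lie in $K$, have diameter at most $C_0\eta$, and cover each point at most $C_0$ times. Then $\max_k|(h,\gamma_k)|\to0$ in probability as $\eta\to0$.*

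*Proof.* Fix $\delta>0$. Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. Define
$$U_k=(h,\gamma_k),\qquad T=1+\sum_k\beta(U_k),\qquad F_k=\frac{\beta(U_k)}{T},\qquad L=\log T.$$
Writing $\dot\beta$ for the ordinary derivative, we have
$$T'=\sum_k\dot\beta(U_k)\gamma_k\ge0,\qquad L'=\frac{T'}T,\qquad F_k'=\frac{\dot\beta(U_k)\gamma_k}{T}-\frac{\beta(U_k)T'}{T^2}.$$
Thus $L'\ge0$ and $F_k'\le L'$ everywhere, and $F_k'\le0$ off $\operatorname{supp}\gamma_k$. By Proposition 4, $\mu=-\Delta u_L$ is a positive measure on $\Omega$, and
$$-\Delta u_{F_k}\le\mathbf 1_{\operatorname{supp}\gamma_k}\,\mu\quad\text{on }\Omega.$$
With $\chi$ as in (2), we also have
$$\mu(K)\le\mathbb E[\xi(\chi)L]\le C\log\tfrac1\eta,\qquad\|\Phi*\gamma_k\|_{L^\infty(D)}\le C\eta\log\tfrac1\eta,\qquad\|\gamma_k\|_{L^1}\le C\eta^{d-1}.$$
Apply (2) to each pair $(\gamma_k,F_k)$ and sum over $k$. Bounded overlap and $\sum_kF_k\le1$ give
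$$\mathbb E\sum_kU_kF_k\le C\eta\log^2\tfrac1\eta+C\eta^{d-1}\,\mathbb ER_K\longrightarrow0.$$
The sum $\sum_kU_kF_k$ is nonnegative, and it is at least $\delta/4$ when $\max_kU_k\ge\delta$. Hence $\mathbb P(\max_kU_k\ge\delta)\to0$. The same argument applies to $-h$. ∎

## 5. Infinitesimal rotation invariance

**Proposition 7.** *Let $f_1,f_2\in C_c^\infty(\Omega)$, and let $F$ be a cylinder function with $\phi$ and $\nabla\phi$ bounded. Then*
$$\mathbb E\big[\xi(f_1)\,\partial_{f_2}F-\xi(f_2)\,\partial_{f_1}F\big]=0.$$

*Proof.* Choose a connected open set $U\Subset\Omega$ containing both supports. Put $K=\bar U$, and take $\chi$ and $Y_0$ as in Lemma 5.

Write $F=\phi(Y)$, where $Y=((h,g_0),\dots,(h,g_n))$ and $g_0=\chi$. Multiplying $\phi$ by expanding cutoffs and using dominated convergence, we may assume $\phi\in C_c^\infty(\mathbb R^{n+1})$. Put
$$V_0=f_1\partial_{f_2}F-f_2\partial_{f_1}F.$$
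We must show that $\mathbb E\xi(V_0)=0$. We do so by cancelling $\operatorname{tr}V_0$ with small terms on which $\xi$ vanishes identically.

*Step 1: the trace is a divergence.* We have
$$\operatorname{tr}V_0=\sum_{i,j}\partial_i\partial_j\phi(Y)\,\big[(f_2,g_j)f_1g_i-(f_1,g_i)f_2g_j\big].$$
Each bracket lies in $C_c^\infty(U)$ and has integral zero. Since $U$ is connected, it is the divergence of a smooth vector field compactly supported in $U$.

Every $b\in C_c^\infty(U)$ is a difference of squares of functions in $C_c^\infty(U)$: we have $4b=(b+c)^2-(b-c)^2$ when $c=1$ on $\operatorname{supp}b$. So there is a finite representation
$$\operatorname{tr}V_0=\sum_l\Psi_l\,\partial_{i_l}(a_l^2), \tag{6}$$
where $a_l\in C_c^\infty(U)$, $1\le i_l\le d$, and each $\Psi_l$ is a smooth compactly supported function of $Y$.

*Step 2: correctors.* Choose $\zeta\in C_c^\infty(\mathbb R^d)$ with $\sum_{j\in\mathbb Z^d}\zeta(\cdot-j)^2=1$. For small $\eta>0$, set
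$$p_{lj}(x)=a_l(x)\,\zeta(x/\eta-j),\qquad q_{lj}(x)=(x-\eta j)_{i_l}\,p_{lj}(x),$$
$$A_l=\sum_j\big[p_{lj}\,\xi(q_{lj})-q_{lj}\,\xi(p_{lj})\big].$$
Clearly $\xi(A_l)=0$. The vector $p_{lj}\nabla q_{lj}-q_{lj}\nabla p_{lj}$ equals $p_{lj}^2$ times the $i_l$-th coordinate vector. Taking its divergence and summing over $j$ gives
$$\operatorname{tr}A_l=-\sum_j(p_{lj}\Delta q_{lj}-q_{lj}\Delta p_{lj})=-\partial_{i_l}(a_l^2).$$
Put $V_1=V_0+\sum_l\Psi_lA_l$. By (6),
$$\xi(V_1)=\xi(V_0),\qquad\operatorname{tr}V_1=\sum_lA_l\Psi_l'. \tag{7}$$

*Step 3: truncation.* The functions $\Delta q_{lj}$ and $\eta\Delta p_{lj}$ are bounded by $C/\eta$ and have supports of diameter $O(\eta)$. By adding and subtracting a bump function, write each of them as a difference of two nonnegative test functions. This can be done so that the resulting family $(\gamma_k)$ satisfies the hypotheses of Lemma 6.

Put $U_k=(h,\gamma_k)$ and fix $\delta\in(0,1)$. Since $|p_{lj}|\le C$, $|q_{lj}|\le C\eta$, and the supports have bounded overlap,
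$$\max_k|U_k|\le2\delta\quad\Longrightarrow\quad\|A_l\|_\infty\le C\delta\ \text{ and }\ \|V_1\|_\infty\le C. \tag{8}$$
Here and below, $C$ does not depend on $\eta$ or $\delta$.

Let $\alpha$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. Define
$$\theta_+=\prod_k\alpha(U_k),\qquad\theta_-=\prod_k\alpha(-U_k),\qquad\theta=\theta_+\theta_-.$$
Then $\theta_+'\le0\le\theta_-'$, so $|\theta'|\le(\theta_--\theta_+)'$. Both $\theta$ and $\theta'$ vanish unless $\max_k|U_k|\le2\delta$. By (7) and (8),
$$|\operatorname{tr}(\theta V_1)|=\Big|\theta\sum_lA_l\Psi_l'+V_1\theta'\Big|\le\frac{C\delta\,\chi}{1+Y_0^2}+C(\theta_--\theta_+)'.$$
The right side equals $M'$, where $M=C\delta\arctan Y_0+C(\theta_--\theta_+)$.

The cylinder functions appearing in $\theta V_1$ are smooth compactly supported functions of $(Y,(U_k)_k)$. So Lemma 5 applies and gives
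$$\big|\mathbb E[\theta\,\xi(V_0)]\big|\le C\,\mathbb E\big[|\xi(\chi)|\,(\delta+|\theta_--\theta_+|)\big].$$
By Lemma 6, $\theta_\pm\to1$ in probability as $\eta\to0$. Dominated convergence yields $|\mathbb E\xi(V_0)|\le C\delta\,\mathbb E|\xi(\chi)|$. Let $\delta\to0$. ∎

## 6. Proofs of Theorem A and Corollary B

We use the Schoenberg–Freedman theorem [K, Chapter 1]:

> If $(X_1,\dots,X_n)$ is spherically symmetric for every $n$, then $\sigma^2=\lim_n n^{-1}\sum_{i\le n}X_i^2$ exists and is finite almost surely. Given $\sigma$, the $X_i$ are independent $N(0,\sigma^2)$ variables.

### Necessity in Theorem A

Apply Gram–Schmidt, for the Dirichlet inner product, to a countable dense subset of $C_c^\infty(\Omega)$. This gives an orthonormal basis $(e_n)$ of $H_0^1(D)$ whose span is a dense subspace of $C_c^\infty(\Omega)$. Put $X_n=\xi(e_n)$.

For $i\ne j$, consider the finite-rank operator $Jh=X_ie_j-X_je_i$ on distributions. The map $e^{tJ}$ rotates $(X_i,X_j)$. It fixes the other $X_n$, and it fixes $h-X_ie_i-X_je_j$.

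Let $F$ be as in Proposition 7, and put $F_t=F\circ e^{tJ}$. Then $F_t$ is also as in Proposition 7, so
$$\frac d{dt}\mathbb EF(e^{tJ}h)=\mathbb E[X_i\,\partial_{e_j}F_t-X_j\,\partial_{e_i}F_t]=0.$$
Thus these rotations preserve the law of $h$. They generate $SO(n)$ for each $n$, so the Schoenberg–Freedman theorem applies to $(X_n)$.

Given $\sigma$, the series $\sum_nX_ne_n$ is $\sigma$ times the standard series for the GFF. It therefore converges almost surely as a distribution. Put $R=h-\sum_nX_ne_n$. Since $(R,\Delta e_n)=0$ for all $n$, we have $\Delta R=0$ on $\Omega$.

The rotations above fix $(\sigma,R)$. So the conditional law of $(X_1,\dots,X_n)$ given $(\sigma,R)$ is also spherically symmetric for all $n$. By the same theorem, given $(\sigma,R)$ the $X_n$ are independent $N(0,\sigma^2)$ variables. Hence
$$h=\sigma\Gamma+R,$$
with $\Gamma$ a GFF independent of $(\sigma,R)$. On $\{\sigma=0\}$ we take $\Gamma$ to be an auxiliary independent GFF. Since $\mathbb E|X_1|<\infty$, both $\sigma$ and $R$ are integrable. Both $\sigma$ and $\sigma\Gamma$ are $\mathcal F(\Omega)$-measurable.

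It remains to describe $R$ near a point $s\in S$. Let $B_0$ be a ball centred at $s$ containing no other point of $S$. Take $B=B(s,\varepsilon)\subset B_0$ and a bounded $\mathcal F(D\setminus\bar B)$-measurable variable $F$.

By (H1), $u_F$ is harmonic on $B$. The distribution $\mathbb E[\sigma\Gamma F]$ lies in $H_0^1(D)$, because $|\mathbb E[\sigma(\Gamma,g)F]|\le C\|g\|_{-1}$. Hence $\mathbb E[RF]$ is in $H^1$ near $s$, and it is harmonic on $B_0\setminus\{s\}$. Since $\{s\}$ has zero capacity, it is harmonic on $B_0$. As $\varepsilon$ is arbitrary, martingale convergence gives
$$\mathbb E[(R,\Delta f)\mid\mathcal F(D\setminus\{s\})]=0\qquad\text{for all }f\in C_c^\infty(B_0). \tag{9}$$

If $f$ agrees with a harmonic polynomial near $s$, then $\Delta f\in C_c^\infty(\Omega)$. In that case $(R,\Delta f)$ is $\mathcal F(\Omega)$-measurable, so it vanishes by (9). Thus the distribution $T_s=(\Delta R)|_{B_0}$, which is supported in $\{s\}$, almost surely annihilates all harmonic polynomials.

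The Laplacian maps the homogeneous polynomials in $x-s$ of degree $k+2$ onto those of degree $k$. The rule $(N_s,\Delta P)=(T_s,P)$ therefore defines a linear functional on polynomials that vanishes in all sufficiently high degrees. This is a distribution $N_s$ supported in $\{s\}$, with $\Delta N_s=T_s$. By Weyl's lemma, $H=R-\sum_sN_s$ is harmonic on $D$.

Given a test function $g$, choose $f\in C_c^\infty(B_0)$ with $\Delta f=g$ near $s$. Then $(N_s,g)=(R,\Delta f)$. So $N_s$ is integrable, and by (9) it is centred given $\mathcal F(D\setminus\{s\})$. It follows that $H$ is integrable too. Finally, $H$ is determined by $R|_\Omega$. Hence $\sigma$, $H$ and the $N_{s'}$ with $s'\ne s$ are $\mathcal F(D\setminus\{s\})$-measurable. This proves properties 1–4.

### Sufficiency in Theorem A

We first record a bound for admissible sequences $(g_n)$ in the unit ball $\mathbb B$. For large $n$ we have $g_n(y)\le\rho_n(|y|)$, where the $\rho_n$ have bounded integrals and supports shrinking to $1$. For $1/2\le t<1$, the trace $\int_{|y|=t}|v|$ is at most $C\|v\|_{H^1(\mathbb B)}$. For $v\in H_0^1(\mathbb B)$ it is at most $C\sqrt{1-t}\,\|\nabla v\|_2$. Hence
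$$\sup_n\|g_n\|_{H^1(\mathbb B)^*}<\infty,\qquad\|g_n\|_{H_0^1(\mathbb B)^*}\to0. \tag{10}$$

Now let $h$ have the form (1), and let $f\in C_c^\infty(B)$. The centred Gaussian variable $(\Gamma,\Delta f)$ is independent of $(\Gamma|_{D\setminus\bar B},\sigma,H,(N_s)_s)$. Together with property 3, this gives (H1).

For (H2), the Markov property of the GFF writes $\Gamma|_B$ as a GFF $\Gamma_B$ in $B$ plus a harmonic function. Take $\tilde h^B=\sigma\Gamma_B+\sum_{s\in S\cap B}N_s$. The finite sum vanishes near $\partial B$, so (10) gives (H2). ∎

### Proof of Corollary B

*Point defects.* Let $P$ be a homogeneous polynomial of degree $k$. Choose $p\in C_c^\infty(\mathbb R^d)$ with $\Delta p=P$ near $0$, and put $g_\varepsilon=(\Delta p)((\cdot-s)/\varepsilon)$. Then $(\sigma\Gamma+H,g_\varepsilon)\to0$ in probability, whereas
$$(N_s,g_\varepsilon)=\varepsilon^{-k}(N_s,P(\cdot-s)).$$
So (H3) forces $N_s=0$.

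*The harmonic part.* As in [BPR1, AP], we test against smoothed harmonic measures. Fix $z\in D$. There is a boundary sequence of probability densities $g_n$ such that
$$(v,g_n)\le v(z)\quad\text{for every superharmonic }v\text{ on }D. \tag{11}$$
To obtain one, take the harmonic measures from $z$ of a smooth exhaustion of $D$, and convolve them with sufficiently narrow radial mollifiers.

If $\partial D$ is smooth, we instead average, smoothly over small $t$, the harmonic measures from $z$ of $\{y\in D:\operatorname{dist}(y,\partial D)>t\}$. Their densities depend smoothly on $t$ and on the point, and are uniformly bounded above and below. This sequence is therefore admissible.

Applying (11) to Green functions gives $\|g_n\|_{-1}^2\le(G_D(z,\cdot),g_n)$, which tends to $0$ because $D$ is regular. Applying (11) to $\pm H$ gives $(H,g_n)=H(z)$. Thus $(h,g_n)\to H(z)$ in probability, and either (Z1) or (Z2) forces $H=0$.

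*The variance.* Apply the law of large numbers along a Dirichlet-orthonormal sequence in $C_c^\infty(D\setminus\bar B)$. It shows that $\sigma$ is $\mathcal F(D\setminus\bar B)$-measurable. The conditional moment in (H4) therefore equals $\sigma^a\,\mathbb E|(\Gamma,\Delta f)|^a$, so $\sigma$ is constant. ∎

## 7. Proof of Theorem C

We verify (H1)–(H4) and apply Corollary B.

*Independence.* By scaling, $\tilde h^B$ satisfies (Z2) in $B$. Using the sequence (11) in $B$, we get $\varphi^B(z)=\lim_n(h,g_n)$ in probability. So $\varphi^B$ and $\tilde h^B$ are $\mathcal F(B)$-measurable. Consequently, if $B_1,\dots,B_n$ have disjoint closures, the fields $\tilde h^{B_j}$ are mutually independent and jointly independent of $(\varphi^{B_j})_j$.

*Many copies near the boundary.* For small $\varepsilon$, choose $n=n_\varepsilon$ balls $B_j=B(x_j,\varepsilon)$ with disjoint closures and $|x_j|=1-2\varepsilon$. Since $d\ge2$, we can arrange that $n\to\infty$ as $\varepsilon\to0$. For $q\in C_c^\infty(D)$, put $\|q\|_*=\|q\|_{H^1(D)^*}$ and
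$$g_\varepsilon^q=n^{-1/2}\varepsilon^{-1-d/2}\sum_{j=1}^nq\Big(\frac{\cdot-x_j}\varepsilon\Big).$$
For $v\in H_0^1(D)$, scaling, Cauchy–Schwarz and Hardy's inequality give
$$|(g_\varepsilon^q,v)|\le\|q\|_*\Big(\sum_j\int_{B_j}\big(|\nabla v|^2+\varepsilon^{-2}v^2\big)\Big)^{1/2}\le C_1\|q\|_*\|\nabla v\|_2.$$
Thus $\|g_\varepsilon^q\|_{-1}\le C_1\|q\|_*$. Moreover,
$$(h,g_\varepsilon^q)=n^{-1/2}\sum_{j=1}^nQ_j+W_\varepsilon, \tag{12}$$
where the $Q_j$ are independent copies of $Q=(h,q)$, and $W_\varepsilon$ is independent of them. If $q=\Delta p$ with $p\in C_c^\infty(D)$, then $W_\varepsilon=0$.

*Second moments.* There is $c_0>0$ such that $|\mathbb Ee^{i(h,g)}|\ge1/2$ for every nonnegative test function $g$ supported in $\{|x|>1-c_0\}$ with $\|g\|_{-1}\le c_0$. Otherwise we could extract a sequence violating (Z2).

Let $q\ge0$ be nonzero, and put $t=c_0/(C_1\|q\|_*)$. By (12), $|\mathbb Ee^{itQ/\sqrt n}|^n\ge1/2$ for small $\varepsilon$. With $\bar Q$ an independent copy of $Q$, this implies
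$$n\,\mathbb E\big[1-\cos\big(t(Q-\bar Q)/\sqrt n\big)\big]\le\log4.$$
By Fatou's lemma, $t^2\,\mathbb E(Q-\bar Q)^2\le2\log4$. Hence $Q\in L^2$ and
$$\operatorname{Var}(h,q)\le C\|q\|_*^2\qquad(q\ge0). \tag{13}$$
Every test function is a difference of two nonnegative ones, so $h$ is integrable.

*Conditions (H1), (H3) and (H4).* Let $q=\Delta p$ with $p\in C_c^\infty(D)$. Writing $q$ as a difference of nonnegative test functions and using (Z2), we get
$$n^{-1}\sum_jQ_j=(h,n^{-1/2}g_\varepsilon^q)\longrightarrow0\quad\text{in probability}.$$
By the law of large numbers, $\mathbb E(h,\Delta p)=0$. So for $f\in C_c^\infty(B)$, the variable $(h,\Delta f)=(\tilde h^B,\Delta f)$ is centred and independent of $\mathcal F(D\setminus\bar B)$. This gives (H1) and (H4). Scaling gives (H3).

*Condition (H2).* Let $(g_n)$ be admissible in $D$. By (10), (13) and (Z2), the variables $(h,g_n)$ have bounded variances and tend to $0$ in probability. Their means are therefore bounded as well. So they are bounded in $L^2$ and tend to $0$ in $L^1$. Scaling transfers this to every $\tilde h^B$. ∎

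## 8. Sharpness

**Dimension.** Theorem A fails for $d=1$. If $L$ is a compensated Poisson process, then $L_t-tL_1$ on $(0,1)$ is a harness that is continuous in $L^1$. It satisfies (H1) and (H2), but it is not of the form (1).

**The exponent 1.** Condition (H1) needs first moments to make sense. The $L^1$ convergence in (H2) cannot be weakened to $L^a$ convergence for any $a<1$.

To see this, let $h=\sum_i\epsilon_i\delta_{x_i}$, where $(x_i)$ is a unit-rate Poisson process in $D$ and the $\epsilon_i$ are independent fair signs. This field satisfies (H1), (H3) and (H4). Take $\varphi^B=0$. Along any boundary sequence, $\mathbb P((h,g_n)\ne0)\to0$. Along admissible sequences, $(h,g_n)$ is also bounded in $L^1$, so it tends to $0$ in $L^a$ for every $a<1$. The same example shows that the scaling assumption cannot be dropped from Theorem C.

**Rough boundaries.** Smoothness cannot simply be dropped from (Z1). On the sector $D=\{re^{i\vartheta}:0<r<1,\ 0<\vartheta<3\pi/2\}$, consider
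$$H=(r^{-2/3}-r^{2/3})\sin(2\vartheta/3).$$
This function is positive, harmonic and integrable. For small $t$, the curve $\{\operatorname{dist}(\cdot,\partial D)=t\}$ has length of order one, and the integral of $H$ over it is $O(t^{1/3})$. By the coarea formula, $(H,g_n)\to0$ for every admissible sequence. So the boundary condition of [AW] does not distinguish $\Gamma$ from $\Gamma+H$ on this domain, whereas (Z2) does.
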